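# Sharp bounds on sums of relaxation rates, and the optimal eigenvalue bound for positive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vom Ende, Chruściński, Kimura and Muratore-Ginanneschi proved that the largest relaxation rate of a 2-positive map or semigroup on $M_d$ is at most $1/d$ times the sum of all rates. Under the same hypothesis we bound the sum of the $k$ largest rates. We find the optimal constant for every $k\ge32$, and a nearly optimal one for every $k$. For large $k$ it is about half the previously known constant. For maps that are merely positive, we prove that the optimal constant for the largest rate is $1/(d-1)$, and we improve the known constant for Schwarz maps. Finally, we show that relaxation rates can distinguish 2-positivity from complete positivity.

## 1. Results

Let $d\ge2$. We equip $M_d=\mathbb C^{d\times d}$ with the inner product $\langle X,Y\rangle=\operatorname{tr}X^\dagger Y$ and its norm $\|\cdot\|_2$. We write $\operatorname{Tr}$ and $^*$ for the trace and adjoint of linear maps on $M_d$.

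Call $L$ an *$r$-positive generator* if $e^{tL}$ is $r$-positive for all $t\ge0$. Every $r$-positive map is one. Let $\lambda_1,\dots,\lambda_{d^2}$ be the eigenvalues of $L$, ordered by increasing real part, and let $s(L)=\max_j\operatorname{Re}\lambda_j$. The *relaxation rates* and their total are
$$\Gamma_j=s(L)-\operatorname{Re}\lambda_j,\qquad \Gamma_1\ge\Gamma_2\ge\dots\ge0,\qquad T=\sum_j\Gamma_j .$$
We have $s(L)=0$ if the semigroup is trace-preserving or unital, and $s(\Phi)=1$ for a positive trace-preserving map $\Phi$.

### Previous results

The main theorem of [1] states that a 2-positive trace-preserving map satisfies
$$\operatorname{Tr}\Phi\le d\min\operatorname{Re}\sigma(\Phi)+d^2-d,\qquad\text{that is,}\qquad \Gamma_1\le T/d. \tag{1}$$
For completely positive semigroups, $\Gamma_1\le T/d$ was first proved in [2]. Tanninen [3] extended it to all 2-positive generators, without trace preservation. For sums of rates these results give $\Gamma_1+\dots+\Gamma_k\le kT/d$, which says nothing once $k\ge d$. I know of no better constant in the literature.

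For weaker kinds of positivity, [4] proves $\Gamma_1\le 2T/(d+1)$ for Schwarz semigroups and gives the trivial bound $\Gamma_1\le T$ for positive ones. Positive maps violating (1) for $d=3$ were found in [5, 6]. The authors of [1] also ask whether relaxation rates can distinguish 2-positivity from complete positivity.

### New results

Define
$$c_k=\begin{cases}\dfrac{k+2}{2},&k\text{ even},\\[2mm] \dfrac{k+3+\sqrt{(k+3)(k-1)}}{4},&k\text{ odd}.\end{cases}$$

**Theorem 1.** Let $L$ be a 2-positive generator on $M_d$ and let $1\le k\le 2d-2$. Then
$$\Gamma_1+\dots+\Gamma_k\le \frac cd\,T \tag{2}$$
holds

* **(a)** with $c=\min\{k,(k+5)/2\}$ for every $k$;
* **(b)** with $c=c_k$ for every $k\ge32$;
* **(c)** with $c=c_k$ for every $k$, if $e^{tL}$ is completely positive, unital and trace-preserving.

For all such $d$ and $k$, some semigroup as in (c) has $T>0$ and attains equality with $c=c_k$. So (b) and (c) are optimal.

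Since $c_{2d-2}=d$, the trivial bound $T$ is optimal for $k\ge2d-2$. For a 2-positive trace-preserving map, (2) reads
$$\operatorname{Tr}\Phi\le d^2-\frac dc\sum_{j=1}^k(1-\operatorname{Re}\lambda_j),$$
and (1) is the case $k=1$.

**Theorem 2.** **(a)** Every positive (that is, 1-positive) generator satisfies $\Gamma_1\le T/(d-1)$. In particular, every positive trace-preserving map satisfies
$$\operatorname{Tr}\Phi\le(d-1)\min\operatorname{Re}\sigma(\Phi)+d^2-d+1 .$$
The constant $d-1$ is optimal for every $d$.

**(b)** Suppose each $e^{tL}$ is unital and satisfies the Schwarz inequality $e^{tL}(N^\dagger N)\ge e^{tL}(N)^\dagger e^{tL}(N)$. Then $\Gamma_1\le T/(d-\tfrac12)$.

Both parts improve the constants of [4] for every $d\ge3$. The optimality statements in Theorems 1 and 2 also hold for trace-preserving maps, as one sees by taking $\Phi=e^{tL}$ with $L$ extremal and $t\downarrow0$.

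**Theorem 3.** Let $r\ge1$ and $d>r+1+(r+2)^2/2$. There is an $r$-positive trace-preserving semigroup on $M_d$ whose list of relaxation rates is not that of any $(r+1)$-positive trace-preserving semigroup on $M_d$.

The case $r=2$ answers the question of [1] affirmatively for all $d\ge12$.

Two constants remain undetermined. For $3\le k\le31$ and general 2-positive generators, Theorem 1 only places the best $c$ between $c_k$ and $\min\{k,(k+5)/2\}$. For Schwarz semigroups with $d\ge3$, Theorem 2 only places the best denominator in $[d-\frac12,d]$.

## 2. Preliminaries

Put $L_G(X)=GX+XG^\dagger$. This is an $r$-positive generator for every $r$. The $r$-positive generators are closed under adjoints and, by the Lie–Trotter formula, under sums. Differentiating at $t=0$ shows that every positive generator satisfies
$$\langle x|L(W)|x\rangle\ge0\qquad\text{whenever }W\ge0\text{ and }Wx=0. \tag{3}$$

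For a Hermiticity-preserving map $L$, define a Hermitian form on $M_d$ by
$$q_L\big(|x\rangle\langle y|,\,|x'\rangle\langle y'|\big)=\langle y|L(|x\rangle\langle x'|)|y'\rangle ,$$
and write $q_L(N)=q_L(N,N)$. Then
$$q_L(I)=\operatorname{Tr}L,\qquad q_{L_G}(N)=2\operatorname{Re}\big(\operatorname{tr}(GN)\,\overline{\operatorname{tr}N}\big).$$
By the definition of $r$-positivity, a map $\Phi$ is $r$-positive exactly when $q_\Phi\ge0$ on matrices of rank at most $r$. Since $q_{\rm id}(N)=|\operatorname{tr}N|^2$, differentiation shows that every $r$-positive generator satisfies
$$q_L(N)\ge0\qquad\text{whenever }\operatorname{tr}N=0\text{ and }\operatorname{rank}N\le r. \tag{4}$$

The first lemma combines the symmetrization of [1, 4] with the Perron–Frobenius normalization used in [7, Prop. 1] and [3].

**Lemma 4.** Fix $r$, $k$ and $C$. Suppose that, for every positive semidefinite operator $A$ on the Hilbert space $M_d$ such that $-A$ is an $r$-positive generator, the $k$ largest eigenvalues of $A$ sum to at most $C\operatorname{Tr}A$. Then every $r$-positive generator satisfies $\Gamma_1+\dots+\Gamma_k\le CT$.

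*Proof.* By continuity of the spectrum, we may assume $L=L_0+\varepsilon\operatorname{tr}(\cdot)I$ with $L_0$ an $r$-positive generator and $\varepsilon>0$.

For large $\mu$, the resolvent $(\mu-L)^{-1}=\int_0^\infty e^{-\mu t}e^{tL}dt$ is an invertible positive map. By Brouwer's theorem some density matrix $\rho$ is an eigenvector of it, so $L(\rho)=\lambda\rho$ with $\lambda$ real. If $\rho x=0$ for a unit vector $x$, then (3) gives $0=\langle x|L(\rho)|x\rangle\ge\varepsilon$, which is false. So $\rho>0$. The positive maps $e^{t(L-\lambda)}$ fix $\rho$ and are therefore uniformly bounded. Hence $\lambda=s(L)$. In the same way, $L^*(\rho')=s(L)\rho'$ for some $\rho'>0$.

Define $S>0$ by $S^2=\rho^{-1/2}(\rho^{1/2}\rho'\rho^{1/2})^{1/2}\rho^{-1/2}$, so that $S^2\rho S^2=\rho'$. Put
$$\mathcal S(X)=SXS,\qquad L'=\mathcal S\,(L-s(L))\,\mathcal S^{-1},\qquad A=-\tfrac12(L'+L'^*).$$
Then $-A$ is an $r$-positive generator. Both $L'$ and $L'^*$ annihilate $S\rho S>0$, so $e^{-tA}$ is uniformly bounded and $A\ge0$.

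In an orthonormal basis that makes $L'$ triangular, the diagonal entries of $A$ are the $\Gamma_j$. Thus $\operatorname{Tr}A=T$. By Ky Fan's maximum principle, $\Gamma_1+\dots+\Gamma_k$ is at most the sum of the $k$ largest eigenvalues of $A$. ∎

The next lemma serves as a substitute for the Lindblad form.

**Lemma 5.** Let $A$ be as in Lemma 4 with $r=2$. There are a matrix $M\ge0$ and a self-adjoint positive map $\Psi$ such that
$$A(X)=\tfrac12(MX+XM)-\Psi(X),\qquad \operatorname{tr}M\le\frac{\operatorname{Tr}A}{d}.$$

*Proof.* Let $q=q_{-A}$. Let $\mathcal A$ be the real affine space of complex matrices of trace one, and let $\mathcal R\subset\mathcal A$ consist of those of rank one.

The convex hull of $\mathcal R$ is all of $\mathcal A$. Indeed, let $x,y$ be orthonormal and $z\in\mathbb C$. Then $I/d+z\,xy^\dagger$ is the average of $xx^\dagger+dz\,xy^\dagger$ and $d-1$ rank-one projections, and the matrices $xy^\dagger$ span the traceless matrices.

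For $Z\in\mathcal A$, let $g(Z)$ be the infimum of $\sum p_iq(N_i)$ over all finite convex decompositions $Z=\sum p_iN_i$ with $N_i\in\mathcal R$. The function $g$ is convex. Each $N_i-N_j$ is traceless and has rank at most two, so (4) gives
$$\sum_ip_iq(N_i)-q(Z)=\tfrac12\sum_{i,j}p_ip_j\,q(N_i-N_j)\ge0 .$$
Hence $q\le g<\infty$, and $g$ has a supporting affine function at $I/d$. Write this function as $N\mapsto-2\operatorname{Re}\operatorname{tr}(GN)$.

Then $q_{-A+L_G}\ge0$ on $\mathcal R$. By scaling and continuity this holds on all rank-one matrices, so $-A+L_G$ is a positive map. Moreover,
$$-\tfrac2d\operatorname{Re}\operatorname{tr}G=g(I/d)\ge q(I/d)=-\operatorname{Tr}A/d^2 .$$
Let $\Psi$ be the average of $-A+L_G$ and its adjoint, and let $M=G+G^\dagger$. Finally, $M\ge0$ because $\operatorname{tr}(MP)=\langle P,A(P)\rangle+\langle P,\Psi(P)\rangle\ge0$ for every projection $P$. ∎

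## 3. Proof of Theorem 1

### 3.1. A sufficient condition

Take $A,M,\Psi$ as in Lemma 5. For Hermitian $X,X'$ put
$$\varphi(X,X')=\langle X,\Psi(X')\rangle,\qquad\varphi(X)=\varphi(X,X).$$
This symmetric bilinear form is nonnegative on pairs of positive semidefinite matrices. Expanding $\varphi(U+X,U'\pm X')+\varphi(U-X,U'\mp X')\ge0$ gives
$$|\varphi(X,X')|\le\varphi(U,U')\qquad\text{if }-U\le X\le U\text{ and }-U'\le X'\le U'. \tag{5}$$
Since $A\ge0$, we also have $\varphi(Y)\le\operatorname{tr}(MY^2)$ for all Hermitian $Y$.

As $A$ preserves Hermiticity, its $k$ largest eigenvalues have orthonormal Hermitian eigenvectors $X_1,\dots,X_k$. Put $R=\sum_aX_a^2$. It suffices to find a Hermitian $Y$ with
$$Y^2+R\le cI\qquad\text{and}\qquad\varphi(Y)+\sum_a\varphi(X_a)\ge0. \tag{6}$$
Indeed, (6) implies
$$\sum_a\langle X_a,A(X_a)\rangle=\operatorname{tr}(MR)-\sum_a\varphi(X_a)\le\operatorname{tr}\big(M(R+Y^2)\big)\le\frac cd\operatorname{Tr}A,$$
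and Lemma 4 then gives (2).

For $k=1$ and $c=1$, write $X_1=\sum x_iP_i$ with orthogonal rank-one projections $P_i$, and take $Y=\sum\sqrt{1-x_i^2}\,P_i$. Then
$$\varphi(Y)+\varphi(X_1)=\sum_{i,j}\Big(\sqrt{(1-x_i^2)(1-x_j^2)}+x_ix_j\Big)\varphi(P_i,P_j)\ge0,$$
because $x_i^2+x_j^2\le1$ for $i\ne j$. This recovers (1), and hence (2) with $c=k$.

For general $k$, choose an orthonormal eigenbasis $e_1,\dots,e_d$ of $R$ with $R_{11}\ge R_{22}\ge\cdots$. Put
$$P=e_1e_1^\dagger,\qquad p_{ij}=\sum_a|(X_a)_{ij}|^2,\qquad\ell=p_{11},\qquad y_i=c-R_{ii}.$$
The matrix $(p_{ij})$ is symmetric, has row sums $R_{ii}$, and has total sum $k$. Its entries lie in $[0,1]$ by Bessel's inequality. Summing the entries in the first row and column, and then in the first two rows and columns, gives
$$R_{11}\le\frac{k+\ell}2,\qquad R_{11}+R_{22}\le\frac k2+2. \tag{7}$$

### 3.2. The case of large $y_1$

We use the theorem of Gurvits and Barnum [8]: *if $\Delta\in M_d\otimes M_d$ is Hermitian and $\|\Delta\|_2\le1$, then $I\otimes I+\Delta$ is separable*, that is, a sum of tensor products of positive semidefinite matrices.

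**Lemma 6.** Condition (6) can be satisfied if $y_1>0$ and
$$\frac{\ell(1-\ell)}{y_1^2}+\frac{k}{y_1y_2}\le1. \tag{8}$$

*Proof.* Take $Y=(cI-R)^{1/2}$ and $\tilde X_a=Y^{-1/2}X_aY^{-1/2}$. By Bessel's inequality,
$$\Big\|\sum_a\tilde X_a\otimes\tilde X_a\Big\|_2^2=\sum_{a,a'}\langle Y^{-1}X_aY^{-1},X_{a'}\rangle^2\le\sum_{i,j}\frac{p_{ij}}{y_iy_j}\le\frac{\ell}{y_1^2}+\frac k{y_1y_2}.$$
The component of $\sum_a\tilde X_a\otimes\tilde X_a$ along the unit vector $P\otimes P$ is $\ell/y_1\ge0$. Removing this component lowers the squared norm by $\ell^2/y_1^2$, so by (8) the remainder has norm at most one. Hence $I\otimes I+\sum_a\tilde X_a\otimes\tilde X_a$ is separable.

Conjugating by $Y^{1/2}\otimes Y^{1/2}$ shows that $Y\otimes Y+\sum_aX_a\otimes X_a$ is separable. Applying the linear functional $X\otimes X'\mapsto\varphi(X,X')$ gives (6). ∎

If $h\le y_1$, then $(y_1-h)(y_2-h)\ge0$, so
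$$y_1y_2\ge h(y_1+y_2-h). \tag{9}$$

*Proof of (a).* Let $c=(k+5)/2$ and $h=(5-\ell)/2\in[2,\frac52]$. By (7), $y_1\ge h$ and $y_1+y_2\ge k/2+3$. By (9), $y_1y_2\ge hk/2$. The left side of (8) is therefore at most $\frac{1-\ell}{2h}+\frac2h=1$. ∎

For (b), assume from now on that $k\ge32$, and put
$$c=c_k,\qquad\gamma=c-k/2,\qquad\nu=c-1.$$
For even $k$ we have $\gamma=1$. For odd $k$, the bound $\sqrt{(k+1)^2-4}\ge k+1-2/k$ gives $\gamma\ge1-\frac1{2k}$. In both cases,
$$0.98\le\gamma\le1,\qquad\nu\ge16 .$$

Suppose $y_1\ge5/2$. By (7), $y_1+y_2\ge k/2-0.04$. By (9) with $h=5/2$, the left side of (8) is at most
$$\frac1{25}+\frac{k}{2.5\,(k/2-2.54)}\le\frac1{25}+\frac{32}{33.65}<1 .$$
This proves (b) when $y_1\ge5/2$.

### 3.3. The case $y_1<5/2$

In this case the $X_a$ are concentrated in the first row and column. Put $\Pi=I-P$, and for $v\perp e_1$ let $J(v)=ve_1^\dagger+e_1v^\dagger$. Then
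$$\pm J(v)\le tP+t^{-1}vv^\dagger\qquad(t>0). \tag{10}$$
Decompose
$$X_a=x_aP+J(v_a)+B_a,\qquad B_a=\Pi X_a\Pi ,$$
and put $b=\sum_a\|B_a\|_2^2$ and $C=\sum_av_av_a^\dagger$. We have
$$\ell=\sum_ax_a^2,\qquad k=\ell+2\operatorname{tr}C+b,\qquad R=(\ell+\operatorname{tr}C)P+C+\sum_aB_a^2 .$$
The last identity uses that $e_1$ is an eigenvector of $R$. It follows that
$$y_1=\gamma+\frac{b-\ell}2,\qquad\text{and hence}\qquad0\le\ell\le1,\quad0\le b\le\ell+3.04 . \tag{11}$$
Set $\alpha=\varphi(P)\ge0$ and $\beta=\varphi(P,\Pi)\ge0$.

We need an identity for $c_k$, valid for every $k$. Let $w_1,\dots,w_{\lceil k/2\rceil}$ all equal $1$, except that the last equals $\frac12$ when $k$ is odd. Direct substitution shows that
$$\sum_j\frac{w_j}{c_k-w_j}=1,\qquad\text{and consequently}\qquad\sum_j\frac{w_j^2}{c_k-w_j}=c_k-\frac k2 . \tag{12}$$
Thus $\gamma=\frac k{2\nu}$ for even $k$, and $\gamma=\frac{k-1}{2\nu}+\frac1{4\nu+2}$ for odd $k$.

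**Lemma 7.** There is a matrix $Z=\Pi Z\Pi\ge\sqrt\nu\,\Pi$ such that $Z^2+C\le c\,\Pi$ and, for all $\theta>0$,
$$-\sum_a\varphi(J(v_a))\le\frac\gamma\theta\,\alpha+2\beta+\theta\,\varphi(Z). \tag{13}$$

*Proof.* Regard $e_1^\perp$ as a real Euclidean space with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Its dimension is $2d-2\ge k$, so it has a real subspace $E$ of dimension $k$ containing all the $v_a$.

Bessel's inequality, applied to $J(v)$, gives $2\sum_a(\operatorname{Re}\langle v,v_a\rangle)^2\le\|v\|^2$. Diagonalize this quadratic form on $E$. We obtain a real-orthonormal basis $u_1,\dots,u_k$ and numbers $1\ge q_1\ge\dots\ge q_k\ge0$ such that
$$\sum_aF(v_a)=\tfrac12\sum_iq_iF(u_i)$$
for every real-quadratic map $F$ on $E$. In particular, $C\le\frac12\sum_iu_iu_i^\dagger$. By summation by parts, the left side of (13) is a convex combination of the numbers
$$D_j=-\tfrac12\sum_{i\le j}\varphi(J(u_i)),\qquad0\le j\le k .$$
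So it suffices to bound each $D_j$ by the right side of (13).

Let $\Pi'\le\Pi$ be a complex orthogonal projection whose range contains real-orthonormal vectors $u_1,\dots,u_j$. The real Bessel inequality, applied to a vector $\xi$ and to $\mathrm i\xi$, gives
$$\tfrac12\sum_{i\le j}u_iu_i^\dagger\le\Pi'. \tag{14}$$
Hence $\frac12\sum_{i\le j}\varphi(u_iu_i^\dagger)\le\frac12\sum_{i\le j}\varphi(u_iu_i^\dagger,\Pi')\le\varphi(\Pi')$. Using (5) and (10) with $t^{-2}=\theta\nu$, we obtain
$$D_j\le\frac{j}{2\nu\theta}\,\alpha+2\varphi(P,\Pi')+\theta\nu\,\varphi(\Pi'). \tag{15}$$
For even $k$, take $Z=\sqrt\nu\,\Pi$. Then (14) and (15) with $\Pi'=\Pi$ prove the lemma.

For odd $k$, the antisymmetric form $\operatorname{Im}\langle\cdot,\cdot\rangle$ on the odd-dimensional space $E$ has a unit vector $u$ in its kernel. The real-orthogonal complement of $u$ in $E$ is then complex-orthogonal to $u$. Put
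$$\Pi_0=\Pi-uu^\dagger,\qquad Z=\sqrt\nu\,\Pi_0+\sqrt{\nu+\tfrac12}\;uu^\dagger .$$
For $j\le k-1$, (15) with $\Pi'=\Pi$ gives the required bound on $D_j$, since $\nu\varphi(\Pi)\le\varphi(Z)$.

Neither $D_k$ nor $\sum_{i\le k}u_iu_i^\dagger$ depends on the choice of real-orthonormal basis of $E$. To estimate them we may therefore take $u_k=u$. Then (14) gives
$$C\le\Pi_0+\tfrac12uu^\dagger=c\,\Pi-Z^2.$$
By (5) and (10) with $t^{-2}=\theta(2\nu+1)$,
$$-\tfrac12\varphi(J(u))\le\frac{\alpha}{(4\nu+2)\theta}+\varphi(P,uu^\dagger)+\theta(\nu+\tfrac12)\varphi(uu^\dagger).$$
Add this to (15) with $j=k-1$ and $\Pi'=\Pi_0$. The coefficients of $\alpha$ sum to $\gamma/\theta$, the middle terms sum to at most $2\beta$, and the last terms sum to at most $\theta\varphi(Z)$. ∎

Put $\delta=\varphi(Z)/\nu\ge\varphi(\Pi)$, and define
$$Y=\sqrt{y_1}\,P+\sqrt{1-b/\nu}\;Z .$$
Since $(b/\nu)Z^2\ge b\,\Pi\ge\sum_aB_a^2$, we have $Y^2+R\le cI$. Also,
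$$\varphi(Y)\ge y_1\alpha+2\sqrt{y_1(\nu-b)}\,\beta+(\nu-b)\delta. \tag{16}$$
With $\bar v=\sum_ax_av_a$ and $\bar B=\sum_ax_aB_a$, we expand
$$\sum_a\varphi(X_a)=\ell\alpha+\sum_a\varphi(J(v_a))+\sum_a\varphi(B_a)+2\varphi\big(P,J(\bar v)+\bar B\big)+2\sum_a\varphi(J(v_a),B_a).$$
Lemma 7 controls the second term. We bound the last three using (5) and (10).

*The third term.* Since $\pm B_a\le\|B_a\|_2\Pi$,
$$\sum_a\varphi(B_a)\ge-b\delta. \tag{17}$$

*The fourth term.* It vanishes if $\ell=0$, so let $\ell>0$. The matrix $\sum_ax_aX_a=\ell P+J(\bar v)+\bar B$ has squared norm $\ell$. Hence $2\|\bar v\|^2+\|\bar B\|_2^2=\ell(1-\ell)$, and
$$\frac{8\|\bar v\|^2}{\ell}+2\|\bar B\|_2=4(1-\ell)-\frac{4\|\bar B\|_2^2}{\ell}+2\|\bar B\|_2\le4(1-\ell)+\frac\ell4\le4-3\ell .$$
Taking $t=\ell/4$ in (10) therefore gives
$$2\big|\varphi\big(P,J(\bar v)+\bar B\big)\big|\le\frac\ell2\,\alpha+(4-3\ell)\beta. \tag{18}$$

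*The fifth term.* Let $\kappa>0$. For each $a$ with $B_a\neq0$, take $t=2\|B_a\|_2/(\kappa b)$ in (10). This gives
$$2|\varphi(J(v_a),B_a)|\le\frac{4\|B_a\|_2^2}{\kappa b}\,\beta+\kappa b\,\varphi(v_av_a^\dagger,\Pi).$$
Since $C\le c\,\Pi-Z^2\le\Pi$, summing over $a$ gives
$$2\sum_a|\varphi(J(v_a),B_a)|\le\frac4\kappa\,\beta+\kappa b\,\delta. \tag{19}$$

Combining (13) and (16)–(19), and using $y_1+\ell/2=\gamma+b/2$, we find
$$\begin{aligned}\varphi(Y)+\sum_a\varphi(X_a)\ \ge\ &\Big(\gamma+\frac b2-\frac\gamma\theta\Big)\alpha+\big(\nu(1-\theta)-(2+\kappa)b\big)\delta\\&+\Big(2\sqrt{y_1(\nu-b)}-6+3\ell-\frac4\kappa\Big)\beta .\end{aligned}$$
Choose
$$\theta=\frac2{b+2},\qquad\kappa=\frac{16}{b+2}-2 .$$
Here $\kappa>0$ because $b\le4.04$. The coefficient of $\alpha$ is then $(1-\gamma)b/2\ge0$. The coefficient of $\delta$ is $(\nu-16)b/(b+2)\ge0$. The coefficient of $\beta$ is at least
$$f(\ell,b)=2\sqrt{\Big(0.98+\frac{b-\ell}2\Big)(16-b)}-4+3\ell-\frac{16}{6-b}.$$
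The function $f$ is concave on the quadrilateral (11), because the geometric mean of two positive affine functions is concave and $16/(6-b)$ is convex. Its values at the four vertices are as follows.

| $(\ell,b)$ | $f(\ell,b)$ |
|---|---|
| $(0,0)$ | $2\sqrt{15.68}-4-16/6>1.2$ |
| $(1,0)$ | $2\sqrt{7.68}-1-16/6>1.8$ |
| $(0,3.04)$ | $2\sqrt{32.4}-4-16/2.96>1.9$ |
| $(1,4.04)$ | $2\sqrt{29.9}-1-16/1.96>1.7$ |

So $f>0$ on the whole quadrilateral. This proves (6) and completes the proof of (b). ∎

### 3.4. Part (c) and optimality

For a traceless Hermitian matrix $V$ with eigenvalues $v_1,\dots,v_d$, let $A_V=\frac12[V,[V,\cdot\,]]$. Its eigenvalues are $\frac12(v_i-v_j)^2$, so $\operatorname{Tr}A_V=d\|V\|_2^2$. The semigroup $e^{-tA_V}$ is completely positive, unital and trace-preserving.

Let $L$ be as in (c). Its Lindblad jump operators satisfy $\sum K_\mu^\dagger K_\mu=\sum K_\mu K_\mu^\dagger$. Splitting each $K_\mu$ into its Hermitian real and imaginary parts shows that $-\frac12(L+L^*)$ is a sum of operators $A_V$. By the last paragraph of the proof of Lemma 4 and the subadditivity of Ky Fan sums, it suffices to treat a single $A_V$.

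Each unordered pair $\{i,j\}$ contributes its eigenvalue twice. So the $k$ largest eigenvalues of $A_V$ sum to
$$\sum_nw_n(v_{i_n}-v_{j_n})^2$$
for certain distinct pairs $\{i_n,j_n\}$, with $w_n$ as in (12). Estimates of such sums, with stars as the extremal graphs, also occur in the proofs of the DDVV inequality [9, 10].

The sum is at most $\|V\|_2^2$ times the norm of the Gram matrix of the vectors $\sqrt{w_n}(e_{i_n}-e_{j_n})$. This Gram matrix is dominated entrywise in modulus by the matrix $(w_n\delta_{nn'}+\sqrt{w_nw_{n'}})$. By (12), the latter has the positive eigenvector $(\sqrt{w_n}/(c_k-w_n))_n$ with eigenvalue $c_k$, so its norm is $c_k$. This proves (c).

For equality, put $v_1=1$ and $v_{n+1}=-w_n/(c_k-w_n)$ for $1\le n\le\lceil k/2\rceil\le d-1$, and let all other $v_i$ be zero. By (12), $V$ is traceless and
$$\sum_nw_n(v_1-v_{n+1})^2=\sum_n\frac{w_nc_k^2}{(c_k-w_n)^2}=c_k\sum_n\Big(\frac{w_n}{c_k-w_n}+\frac{w_n^2}{(c_k-w_n)^2}\Big)=c_k\|V\|_2^2 .$$
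The left side is a sum of $k$ rates of $-A_V$, and the right side is $c_kT/d$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Given an orthonormal basis $(e_i)$, write $E_{ij}=e_ie_j^\dagger$.

**(a)** Take $A$ as in Lemma 4 with $r=1$. Let $X$ be a Hermitian unit eigenvector for its largest eigenvalue $\|A\|$, and let $(e_i)$ be an eigenbasis of $X$. As in [1], consider the matrix $K_{ij}=\langle E_{ii},A(E_{jj})\rangle$. It is the compression of $A\ge0$ to a subspace containing $X$, so $\operatorname{tr}K\ge\|A\|$.

For $i\ne j$ and $|\zeta|=1$, the vectors $x=e_i+\zeta e_j$ and $y=e_i-\zeta e_j$ are orthogonal. By (3), $\langle yy^\dagger,A(xx^\dagger)\rangle\le0$. Averaging over $\zeta$ gives
$$\langle E_{ij},A(E_{ij})\rangle+\langle E_{ji},A(E_{ji})\rangle\ge K_{ii}+K_{jj}+2K_{ij}.$$
Sum over $i<j$ and add $\operatorname{tr}K$. Since $\sum_{i,j}K_{ij}=\langle I,A(I)\rangle\ge0$, we obtain
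$$\operatorname{Tr}A\ge(d-1)\operatorname{tr}K+\langle I,A(I)\rangle\ge(d-1)\|A\| .$$
Lemma 4 now gives the bound.

For optimality, let $Q=E_{11}+E_{22}$. On $QM_dQ\cong M_2$, let $\Theta(X)=\sigma_xX^{\mathsf T}\sigma_x$, where $\sigma_x=E_{12}+E_{21}$. This positive map exchanges the two diagonal entries and fixes the off-diagonal ones. The map
$$L(X)=\Theta(QXQ)-\tfrac12(QX+XQ)$$
generates a positive, unital, trace-preserving semigroup. Its nonzero rates are $2$, with multiplicity one, and $\frac12$, with multiplicity $4(d-2)$. So $T=2(d-1)=(d-1)\Gamma_1$.

**(b)** The first step adapts the phase-maximization argument of [11, Sec. 3.3]. Assume $\Gamma_1>0$, and let $L(N)=\lambda N$ with $N\neq0$ and $\operatorname{Re}\lambda=-\Gamma_1$. Since $L(I)=0$, the matrix $N$ is not scalar.

Choose unit vectors $e_1,e_2$ maximizing the modulus of
$$D=\langle e_1|N|e_1\rangle-\langle e_2|N|e_2\rangle,$$
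and multiply $N$ by a phase so that $D>0$. By maximality, $e_1$ and $e_2$ are eigenvectors of $X=\frac12(N+N^\dagger)$ for its largest and smallest eigenvalues $x_+$ and $x_-$, and $x_+-x_-=D$. In particular they are orthogonal. Extend them to an orthonormal basis and put
$$a_{ij}=-\operatorname{Re}\langle E_{ij},L(E_{ij})\rangle .$$
Then $a_{ij}=a_{ji}$ and $T=\sum_{i,j}a_{ij}$. Applying (3) to $I-E_{jj}$ gives $a_{jj}\ge0$.

Now apply (3) to $X-x_-I-DE_{11}$ at $e_1$, and to $x_+I-X-DE_{22}$ at $e_2$. Adding the two inequalities gives
$$-\Gamma_1D=\langle e_1|L(X)|e_1\rangle-\langle e_2|L(X)|e_2\rangle\ge-D(a_{11}+a_{22}).$$
So $\Gamma_1\le a_{11}+a_{22}$.

Differentiating the Schwarz inequality for $E_{ij}$ gives
$$L(E_{jj})\ge L(E_{ij})^\dagger E_{ij}+E_{ji}L(E_{ij}).$$
The $(j,j)$ entry of this inequality says that $2a_{ij}\ge a_{jj}$. By symmetry, $2a_{ij}\ge\max\{a_{ii},a_{jj}\}\ge0$. Therefore
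$$T\ge a_{11}+a_{22}+2a_{12}+2\sum_{j\ge3}(a_{1j}+a_{2j})\ge\Big(1+\tfrac12+d-2\Big)(a_{11}+a_{22})\ge(d-\tfrac12)\Gamma_1 .\qquad∎$$

## 5. Proof of Theorem 3

Put $n=r+1$, $m=d-n$ and $g=\frac12(n-\frac1r)$. The hypothesis says that $2m>(n+1)^2$, which implies $m\ge n+2$.

**The example.** Let $Q$ be a projection of rank $n$. The map $X\mapsto\operatorname{tr}(X)Q-X/r$ on $QM_dQ$ is $r$-positive, because its form $\|N\|_2^2-|\operatorname{tr}N|^2/r$ is nonnegative on matrices of rank at most $r$. Hence
$$X\mapsto\operatorname{tr}(QX)\,Q-\tfrac1rQXQ-g(QX+XQ)$$
generates an $r$-positive trace-preserving semigroup. Its rates are
$$0\ \ (m^2+1\text{ times}),\qquad g\ \ (2nm\text{ times}),\qquad n\ \ (n^2-1\text{ times}). \tag{20}$$

Suppose that $L$ generates an $n$-positive trace-preserving semigroup with the rates (20). We derive a contradiction in four steps.

**Step 1: a subspace on which the evolution is unitary.** We use [7, Thm. 8]. For a 2-positive trace-preserving map, it states that the span of the eigenvectors with unimodular eigenvalues has the form $0\oplus\bigoplus_iM_{d_i}\otimes\rho_i$, where the $\rho_i$ are positive definite density matrices. The map acts on this space by unitary conjugations of the factors $M_{d_i}$ and a permutation of factors of equal size.

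For $e^{tL}$ with $t>0$, this space does not depend on $t$. Since the semigroup is bounded, its dimension is $m^2+1$. Thus $\sum d_i^2=m^2+1$ and $\sum d_i\le m+n$. If all $d_i\le m-1$, convexity would give
$$\sum_id_i^2\le(m-1)^2+(n+1)^2<m^2+1 .$$
So the sizes are $m$ and $1$. Since $2m>d$, the density matrix attached to the factor $M_m$ is one-dimensional.

Hence there is an $m$-dimensional subspace $\mathcal K\subset\mathbb C^d$ such that every $e^{tL}$ acts by unitary conjugation on the algebra $M(\mathcal K)$ of matrices supported on $\mathcal K$. There is therefore a Hermitian $H\in M(\mathcal K)$ such that $L_0=L+\mathrm i[H,\cdot\,]$ vanishes on $M(\mathcal K)$. The forms $q_{L_0}$ and $q_L$ agree on traceless matrices.

**Step 2: the action on coherences.** Let $z\in\mathcal K$ be a unit vector, let $u\perp z$, and let $x,y\in\mathbb C^d$. For every $t\in\mathbb C$, the matrix
$$xy^\dagger-\langle y,x\rangle zz^\dagger+t\,zu^\dagger$$
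is traceless and has rank at most two. So $q_{L_0}$ is nonnegative on it. Since $L_0(zz^\dagger)=0$, this value is a real affine function of $t$, and its linear part must vanish. This means that $\langle y|L_0(xz^\dagger)|u\rangle=0$.

Consequently $L_0(xz^\dagger)=(G_zx)z^\dagger$ for some matrix $G_z$. Additivity in $z$ shows that $G_z=G$ does not depend on $z$. Also $G\mathcal K=0$. The map $\Psi=L_0-L_G$ therefore annihilates $xz^\dagger$ and $zx^\dagger$ for all $x\in\mathbb C^d$ and $z\in\mathcal K$.

**Step 3: a trace inequality.** Let $e_1,\dots,e_n$ be an orthonormal basis of $\mathcal K^\perp$, and let $z\in\mathcal K$ be a unit vector. For $\varepsilon>0$, the matrix
$$N_\varepsilon=\Big(e_1-\frac n\varepsilon z\Big)(e_1+\varepsilon z)^\dagger+\sum_{i=2}^ne_ie_i^\dagger$$
is traceless and has rank at most $n$. By (4), $q_\Psi(N_\varepsilon)=q_L(N_\varepsilon)\ge0$. By Step 2, the vector $\frac n\varepsilon z$ contributes nothing to $q_\Psi(N_\varepsilon)$. Letting $\varepsilon\downarrow0$ gives
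$$\operatorname{Tr}\Psi=\sum_{i,j\le n}\langle e_i|\Psi(e_ie_j^\dagger)|e_j\rangle\ge0 .$$
It follows that
$$T=-\operatorname{Tr}L_0\le-\operatorname{Tr}L_G=-2d\operatorname{Re}\operatorname{tr}G. \tag{21}$$

**Step 4: multiplicities.** Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the map induced by $G$ on $\mathbb C^d/\mathcal K$. Their sum is $\operatorname{tr}G$. Let $h_1,\dots,h_m$ be the eigenvalues of $H$ on $\mathcal K$.

Modulo $M(\mathcal K)$, the matrices $xz^\dagger$ with $z\in\mathcal K$ span an $L$-invariant space with eigenvalues $\mu_i+\mathrm ih_j$. Their adjoints span a second, independent invariant space with the conjugate eigenvalues. So each number $-\operatorname{Re}\mu_i$ occurs at least $2m$ times among the rates of $L$ on $M_d/M(\mathcal K)$.

Those rates are the list (20) with $m^2$ zeros removed. Since $2m>n^2-1$, every $-\operatorname{Re}\mu_i$ equals $g$. Now (20) and (21) give
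$$n(n^2-1)+2nmg\le2(n+m)ng .$$
This simplifies to $n^3-n\le n^3-n^2/r$, that is, $n\le r$. This contradicts $n=r+1$. ∎

For example, on $M_{12}$ the rates $3$ (8 times), $5/4$ (54 times) and $0$ (82 times) belong to a 2-positive trace-preserving semigroup, but to no completely positive one.
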